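\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\PS}{{\mathcal P}}
\newcommand{\odd}{\sum_{n\ {\rm odd}}}

\title{Particle-antiparticle asymmetry from horizon crossing:\\
a sum rule and the optimal isocurvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horizon crossing of particle-antiparticle oscillations has been proposed as an origin of the baryon and dark-matter asymmetries that needs no violation of particle number. We determine the least isocurvature perturbation that any mechanism of this kind must leave. We assume that the charge is locally conserved, that signals are causal, and that the curvature perturbation comes from a neutral light field which is in its vacuum inside the horizon. The initial charge, its carriers and their transport are otherwise arbitrary. The ratio of isocurvature to curvature amplitude, averaged over the odd harmonics $nk$ of any wavenumber with weights $8/(\pi n)^2$, is then at least $3$. This constant is attained. For bounded spectra, a sum rule also fixes the correlated part of the isocurvature perturbation to be $-3$ times the curvature perturbation. This relation was previously known only in the absence of transport. A scale-invariant baryon isocurvature spectrum must therefore have at least $9$ times the curvature power, whereas Planck allows about $1.1$. Under these assumptions, and without a compensating dark-matter perturbation, horizon crossing cannot explain the observed asymmetry, however much charge it separates.
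\end{abstract}

\section{Introduction}\label{intro}

The baryon number-to-entropy ratio of the Universe, $n_{_B}/s\approx 8.7\times10^{-11}$ \cite{PlanckVI}, poses two problems. One is its value. The other is its uniformity, since the cosmic microwave background (CMB) limits its fractional variation on large scales to about $5\times10^{-5}$ \cite{PlanckX}. Standard baryogenesis creates baryons locally, in proportion to the entropy. It relies on the Sakharov conditions \cite{Sakharov}: (i) baryon number violation, (ii) C and CP violation, and (iii) departure from equilibrium.

Several proposals do without the first condition. Xue \cite{Xue2020} suggested that oscillations of massive particles $X$ and antiparticles $\bar X$ cross the horizon during reheating. This would leave a net number inside the horizon and the opposite number outside, and decays would pass the asymmetry to baryons and dark matter. Kobakhidze and Manning \cite{KM} attributed the asymmetry to an inflationary fluctuation of a conserved charge. Krnjaic \cite{Krnjaic} showed that a bosonic condensate can hold enough initial charge to outlast inflation.

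Two kinds of constraint on such ideas are known. The first concerns the amount of charge. Goolsby-Cole and Sorbo \cite{GCS} computed its variance for free fields. Xue \cite{Xue2026} recently counted the pairs that straddle the boundary of our Hubble volume in his scenario, found too few by a factor of about $10^{27}$, and turned to charge violation. Estimates of this kind depend on the carriers and their couplings.

The second concerns uniformity. Let $S$ be the fractional perturbation of $n_{_B}/s$ and $\zeta$ the curvature perturbation. Murai, Takahashi, Yamada and Yin \cite{MTYY} showed that a charge present before inflation gives $S=-3\zeta$, which is excluded. The same relation had been found for the curvaton \cite{LUW}. Its derivation assumes that every comoving patch keeps its charge. It does not apply to horizon crossing, where all the net charge of a patch has arrived through its boundary.

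In this article we remove that assumption. Suppose that $\zeta$ comes from the vacuum fluctuations of a neutral light field. We show that, for any causal transport of a conserved charge, the power spectra obey
\begin{equation}
\frac{8}{\pi^2}\odd\frac{1}{n^2}\left[\frac{\PS_S(nk)}{\PS_\zeta}\right]^{1/2}\ \ge\ 3 .
\label{main0}
\end{equation}
Here $n=1,3,5,\dots$, the weights sum to one, and the first weight is $0.81$. Equation (\ref{main0}) is the large-volume, slow-roll form of the exact inequality (\ref{main}) below. The charged matter is not treated perturbatively, and its distribution need not be Gaussian or statistically homogeneous. Equality holds for $S=-3\zeta$, so the constant cannot be improved.

The derivation borrows three ideas. Traschen \cite{Traschen} used causality and conservation laws to constrain long-wavelength perturbations. Ozawa \cite{Ozawa} combined the uncertainty relation with a conservation law to limit the accuracy of measurements. Our harmonic sum is the interpolation formula behind Bernstein's inequality for entire functions \cite{Boas}.

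Section \ref{review} solves the lowest-lying mode of Ref.~\cite{Xue2020} exactly and reduces the problem to one of transport. Section \ref{setup} states our assumptions. Sections \ref{response} and \ref{bound} derive the bound, and Sec.~\ref{corr} the correlation with $\zeta$. Section \ref{obs} compares the results with observations. We set $\hbar=c=1$.

\section{A brief review of the horizon-crossing scenario}\label{review}

\subsection{Exact solution for the lowest-lying mode}\label{zero}

In Ref.~\cite{Xue2020}, the contrast $\delta_{_M}$ between the particle and antiparticle densities obeys
\begin{equation}
\ddot\delta_{_M}+(\Gamma_M+2H)\dot\delta_{_M}+(2H\Gamma_M+\dot\Gamma_M)\delta_{_M}
=v_s^2a^{-2}\nabla^2\delta_{_M},
\label{xue}
\end{equation}
where $\Gamma_M$ is a relaxation rate and $v_s$ the sound speed. The zero-wavenumber mode $\delta^0_{_M}$ is treated there as an oscillator that turns from underdamped to overdamped at $\Gamma_M=2H$. It is assigned a frozen amplitude $2.31\times10^{-4}$. This gives $n_{_B}/s\approx2.6\times10^{-4}\,T_{\rm RH}/\hat m$ in terms of the reheating temperature and a mass parameter.

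For arbitrary $H(t)$ and $\Gamma_M(t)$, the left-hand side of (\ref{xue}) equals $(\partial_t+2H)(\partial_t+\Gamma_M)\delta_{_M}$. Hence
\begin{equation}
\delta^0_{_M}(t)=e^{-\gamma(t)}\left[\delta^0_{_M}(t_i)+C_0\int_{t_i}^t\frac{e^{\gamma(t')}}{a^2(t')}\,dt'\right],
\qquad \gamma(t)=\int_{t_i}^t\Gamma_M\,dt' .
\end{equation}
This solution does not oscillate. Indeed the damping ratio $(\Gamma_M+2H)/(2\sqrt{2H\Gamma_M})$ is never below one, and it only touches one at $\Gamma_M=2H$.

The continuity equation of Ref.~\cite{Xue2020} equates $\dot\delta_{_M}+\Gamma_M\delta_{_M}$ to the divergence of a velocity field. Its average over all space vanishes, so $C_0=0$. The mode therefore stays zero if it starts at zero. A finite region can gain net charge only by a flux through its boundary.

\subsection{Charge transport and uniformity}\label{examples}

One may hope to rescue the idea with other carriers that support a much larger flux. The argument of Ref.~\cite{MTYY} does not forbid this, because the flux can itself respond to $\zeta$.

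Let $q$ be the charge per coordinate volume and $\bar q$ its mean, so that $S=\delta q/\bar q-3\zeta$ to first order. Suppose that an initially neutral region receives a time-integrated flux ${\bf D}({\bf x})(1+\kappa\zeta)$, with $\nabla\cdot{\bf D}=-\bar q$. Then
\begin{equation}
S=(\kappa-3)\zeta-\kappa\,{\bf D}\cdot\nabla\zeta/\bar q .
\end{equation}
The choice $\kappa=3$ removes the term $-3\zeta$, at the price of a gradient term. Alternatively, an added flux $\bar q\ell^2\nabla\zeta$ gives $S_{\bf p}=(p^2\ell^2-3)\zeta_{\bf p}$, which vanishes at a chosen wavenumber. We ask whether some more elaborate flux can make $S$ small on all scales.

\section{Charge and entropy density perturbations}\label{setup}

\subsection{Assumptions}

We use two time slices, with conformal time $\eta$ measured from the end of inflation. The first is a spatially flat slice at $\eta_0<0$. From now on, $a$ and $H$ denote values on this slice. The second is a uniform-density slice at $\eta_f>0$ in the radiation era, after $n_{_B}/s$ has stopped changing. Between them a signal travels at most a comoving distance $\tau$. To leading order in slow roll,
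\begin{equation}
\tau=(aH)^{-1}+\eta_f .
\label{tau}
\end{equation}

On the final slice, $q({\bf x})$ and $\sigma({\bf x})\propto e^{3\zeta}$ are the net baryon number and the entropy per coordinate volume. They are commuting Hermitian fields. Let $\varphi$ be a light, canonically normalized scalar field, for example the inflaton. Let $\Pi({\bf y})$ be its canonical momentum at $\eta_0$, with the background value subtracted. We assume the following.
\begin{enumerate}[(i)]
\item {\it Causality.} $\Pi({\bf y})$ commutes with local observables on and between the slices at comoving distance greater than $\tau$ from ${\bf y}$.
\item {\it Conservation.} Between the slices, $q$ is the density of a current with $\nabla_\mu J^\mu=0$.
\item {\it Neutrality.} $\Pi$ commutes with the charge density at $\eta_0$.
\item {\it Vacuum inside the horizon.} For wave packets with $p>aH$, $\Pi$ has the Bunch-Davies spectrum, which is $a^2p/2$ to leading order in slow roll.
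\end{enumerate}

The charge in (ii) may be $B-L$, or baryon number plus $X$ number weighted by the baryon yield per decay. We need only that the final baryon density is a fixed multiple of it. Assumption (iii) holds for any field invariant under the symmetry, including the modulus of a charged field. Assumption (iv) is the usual initial condition for inflationary perturbations.

We take (i) as a hypothesis. In gravity one might worry that the constraints attach a long-range field to a local displacement of $\varphi$. On flat slices of single-field inflation, the lapse perturbation is proportional to $\delta\varphi$, and the Laplacian of the shift potential is proportional to $\partial_t(H\delta\varphi/\dot\varphi)$ \cite{Maldacena}. A displacement that leaves this last quantity unchanged has no long-range field. It differs from the displacement generated by $\Pi$ only by a local term of slow-roll order.

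\subsection{Contrast density and spectra in a finite volume}

If the total charge vanishes, the asymmetry is uniform only within a finite domain. We therefore work in a ball $V$ of radius $R$ and volume $|V|$. Let $\bar q$ and $\bar\sigma$ be the averages of $q$ and $\sigma$ over a reference shell just outside $V$. We consider states in which $|\bar q|$ is bounded away from zero, and discuss this selection in Sec.~\ref{select}. Define
\begin{equation}
S({\bf x})=\frac{q({\bf x})}{\bar q}-\frac{\sigma({\bf x})}{\bar\sigma}.
\label{S}
\end{equation}
This vanishes exactly where $n_{_B}/s$ equals its reference value. To first order it is the usual baryon isocurvature perturbation.

Let $u\ge0$ be a smooth window supported in $V$, at distance greater than $\tau$ from its boundary. Put
\begin{equation}
S_{\bf p}=\int_V d^3x\,e^{-i{\bf p}\cdot{\bf x}}S({\bf x}),\qquad
\Pi_{\bf p}=\int d^3y\,u({\bf y})e^{-i{\bf p}\cdot{\bf y}}\,\Pi({\bf y}).
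\end{equation}
The operator $\Pi_{\bf 0}$ generates the displacement $\varphi\to\varphi+u$, under which an observable $O$ changes to first order by $i[\Pi_{\bf 0},O]$. We define $N_\varphi$ by the mean response of the entropy, and $\PS_0$ by
\begin{equation}
\int d^3x\,\Big\langle i\Big[\Pi_{\bf 0},\frac{\sigma({\bf x})}{\bar\sigma}\Big]\Big\rangle=3N_\varphi\int u,
\qquad
\PS_0=\left(\frac{N_\varphi H}{2\pi}\right)^2 .
\label{N}
\end{equation}
Since $\sigma\propto e^{3\zeta}$, $N_\varphi$ is the derivative of the number of $e$-folds with respect to $\varphi$ at fixed charge. By the $\delta N$ formula \cite{SS}, $\PS_0$ is the part of the curvature power generated by $\varphi$. We assume $N_\varphi\ne0$. With several neutral light fields, we take $\varphi$ along the gradient of the number of $e$-folds. If these fields generate all of $\zeta$, then $\PS_0=\PS_\zeta$.

Let $\langle\cdots\rangle_\Omega$ denote the expectation value averaged over directions of ${\bf p}$. We define
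\begin{equation}
\PS_S(p)=\frac{p^3}{2\pi^2}\frac{\langle|S_{\bf p}|^2\rangle_\Omega}{|V|},\qquad
I(p)=\sqrt{\frac{\PS_S(p)}{\PS_0}},\qquad
\Xi(p)=\frac{\langle|\Pi_{\bf p}|^2\rangle_\Omega}{a^2p/2}\,\frac{|V|}{(\int u)^2}.
\label{spectra}
\end{equation}
Thus $\PS_S$ is the mean isocurvature power measured in $V$, and $I$ is the ratio of amplitudes.

The factor $\Xi$ accounts for the finite volume and for any departure from the vacuum. In the vacuum,
\[
\langle|\Pi_{\bf p}|^2\rangle=\frac{a^2}{2}\int\frac{d^3p'}{(2\pi)^3}\,|\hat u({\bf p}'-{\bf p})|^2\,p'
\le\frac{a^2}{2}\Big(\int u^2\Big)^{1/2}\Big(p^2\!\int u^2+\!\int|\nabla u|^2\Big)^{1/2}
\]
by the Cauchy-Schwarz inequality. Let $u$ approach the function that equals one out to radius $R_1=R-\tau-d$ and falls linearly to zero over a distance $d$. Then
\begin{equation}
\Xi(p)\le\left(\frac{R}{R_1}\right)^3\left(1+\frac{3R^2}{p^2d\,R_1^3}\right)^{1/2}.
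\label{Xi}
\end{equation}
For $d\sim\tau$ and $p\gtrsim1/\tau$, the right-hand side is $1+O(\tau/R)$.

\section{Response of the asymmetry to a local displacement}\label{response}

A displacement of $\varphi$ inside a region changes the amount of expansion, and so the final entropy. It can move charge around, but it cannot change the total charge in the causal future of the region. The ratio $n_{_B}/s$ must therefore respond somewhere. We now make this quantitative.

\subsection{Causality and charge conservation}

Define the response kernel and its direction-averaged Fourier transform,
\begin{equation}
K({\bf z})=\frac{\int d^3y\,u({\bf y})\,\big\langle i[\Pi({\bf y}),S({\bf y}+{\bf z})]\big\rangle}{N_\varphi\int u},
\qquad
F(p)=\int d^3z\,K({\bf z})\frac{\sin p|{\bf z}|}{p|{\bf z}|}.
\label{K}
\end{equation}
By (i), $\bar q$ and $\bar\sigma$ commute with $\Pi({\bf y})$ for ${\bf y}$ in the support of $u$. The kernel is therefore a real distribution supported in $|{\bf z}|\le\tau$. It follows that $F$ is real, even, smooth and polynomially bounded.

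By (ii), the final charge in $V$ equals the charge in $V$ at $\eta_0$ plus the charge that has entered through the boundary. The first term commutes with $\Pi_{\bf 0}$ by (iii), and the second by (i). Hence $\int d^3x\,[\Pi_{\bf 0},q({\bf x})]=0$. No global charge operator is used, so this also holds if the symmetry is spontaneously broken. Equations (\ref{S}) and (\ref{N}) now give
\begin{equation}
F(0)=-3f,\qquad f=1\ \text{for a conserved charge}.
\label{F0}
\end{equation}

If (ii) fails, we take (\ref{F0}) as the definition of $f$. Suppose for example that $q$ is the sum of a conserved part and a part $Y_{\rm new}\sigma$ created after $\eta_0$, with constant $Y_{\rm new}$. At fixed $\bar q/\bar\sigma$, the same calculation gives $f=1-Y_{\rm new}\bar\sigma/\bar q$. So $f$ is the fraction of the asymmetry that was inherited or transported.

\subsection{Uncertainty relation}

The ball $V$ contains every point within distance $\tau$ of the support of $u$. Hence
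\[
N_\varphi\Big(\int u\Big)F(p)=\big\langle i[\Pi_{\bf p}^\dagger,S_{\bf p}]\big\rangle_\Omega .
\]
Each of $\Pi_{\bf p}$ and $S_{\bf p}$ commutes with its own adjoint. By the Cauchy-Schwarz inequality, each of the two terms in the commutator is then at most $\langle|\Pi_{\bf p}|^2\rangle_\Omega^{1/2}\langle|S_{\bf p}|^2\rangle_\Omega^{1/2}$ in modulus. Inserting (\ref{spectra}), we find
\[
F(p)^2\le\frac{4}{N_\varphi^2}\cdot\frac{a^2p\,\Xi}{2}\cdot\frac{2\pi^2\PS_S}{p^3}.
\]
With the definition of $\PS_0$, this reads
\begin{equation}
|F(p)|\le\frac{aH}{p}\,\sqrt{\Xi(p)}\;I(p).
\label{unc}
\end{equation}
This holds in any state, including one in which $\varphi$ is entangled with the charged matter.

\subsection{Sum rule over odd harmonics}

Equation (\ref{F0}) concerns $p=0$, while $\Xi$ is known only for $p>aH$. The finite support of $K$ connects the two.

Project $K$ onto a line and average over the direction of the line. This gives an even distribution supported in $[-\tau,\tau]$, whose Fourier transform is $F$. Let $\psi$ be an even probability density supported in $[-b,b]$, with Fourier transform $\hat\psi$. It serves to suppress high harmonics, and we allow $b=0$, $\hat\psi=1$. Let $g$ be the convolution of the projected kernel with $\psi$. Then $g$ is supported in $|z|\le\tau+b$, and its Fourier transform is $F\hat\psi$.

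We require $g$ to be square integrable. This is automatic if $\psi$ is smooth. By (\ref{unc}) and Plancherel's theorem, it also holds whenever
\begin{equation}
\int^\infty dp\;p^{-2}\,\hat\psi(p)^2\,\Xi(p)\,I(p)^2<\infty .
\label{L2}
\end{equation}
In particular, $b=0$ is allowed if $\Xi I^2$ is bounded at large $p$.

Now put
\begin{equation}
k=\frac{\pi}{2(\tau+b)},\qquad e_n=(-1)^{(n-1)/2}.
\label{k}
\end{equation}
The square wave
\[
{\rm sgn}(\cos kz)=\frac4\pi\odd\frac{e_n}{n}\cos nkz
\]
equals one for $|z|<\tau+b$, and its series converges in mean square. We multiply by $g$ and integrate term by term. Since $\int g=F(0)$, we obtain the sum rule
\begin{equation}
\frac4\pi\odd\frac{e_n}{n}\,\hat\psi(nk)\,F(nk)=-3f .
\label{sum}
\end{equation}
If $aH(\tau+b)<\pi/2$, every mode in this sum is inside the horizon at $\eta_0$.

\section{Isocurvature amplitude from horizon crossing}\label{bound}

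\subsection{Optimal lower bound}

Take absolute values in (\ref{sum}) and use (\ref{unc}). The coefficient of the $n$th term becomes $4aH/(\pi n^2k)=8aH(\tau+b)/(\pi n)^2$. We arrive at our main result,
\begin{equation}
\boxed{\ \odd w_n\,|\hat\psi(nk)|\,\sqrt{\Xi(nk)}\;I(nk)\ \ge\ \frac{3|f|}{aH(\tau+b)},
\qquad w_n=\frac{8}{\pi^2n^2}.\ }
\label{main}
\end{equation}
The weights satisfy $\sum w_n=1$. With $f=1$, inequality (\ref{main}) is an exact consequence of (i)-(iii), for smooth $\psi$ or under condition (\ref{L2}).

Assumption (iv) bounds $\Xi$ by (\ref{Xi}), which tends to one for $kR\gg1$. Equation (\ref{tau}) gives $aH\tau=1$ for $k\eta_f\ll1$. Setting $b=0$ and $\PS_0=\PS_\zeta$ then gives (\ref{main0}) for any bounded spectrum. Since $\eta_0$ is arbitrary, it holds for every $k$ with $R^{-1}\ll k\ll\eta_f^{-1}$. In particular,
\begin{equation}
\sup_{p\ge k}\PS_S(p)\ge9\,\PS_\zeta ,
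\label{nine}
\end{equation}
and a scale-invariant spectrum has $\PS_S\ge9\PS_\zeta$. The magnitude of the asymmetry does not enter.

The constant is optimal. A uniform charge that stays at rest in comoving coordinates satisfies the assumptions. It has $S=-3\zeta$ \cite{MTYY}, so $I=3$ and (\ref{main0}) is an equality. The same is true for the initially neutral example of Sec.~\ref{examples} with $\kappa=0$. On the weighted average, no transport does better than none.

\subsection{Selection of a matter-dominated domain}\label{select}

In a C-symmetric theory, $\bar q$ is random, and our domain may be atypical. Let $E$ be an event of probability $e^{-L}$ defined by the final densities in the reference shell. An example is that $n_{_B}/s$ lies in the observed range there. The projector on $E$ commutes with $S$ and $\Pi_{\bf p}$. Inequality (\ref{main}) holds in the selected state, with all expectation values taken in that state. We check that the selection cannot make $\Xi$ much larger.

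In the vacuum, $\Pi$ is Gaussian. The direction average of $|\Pi_{\bf p}|^2$, divided by its mean, therefore has the form $W=\sum_j\lambda_j\chi_j^2$. Here the $\chi_j$ are independent standard normal variables and $\sum_j\lambda_j=1$. Put ${\mathcal N}=1/\max_j\lambda_j$. This counts the directions resolved by the window and is of order $(pR)^2$. For $0<t<{\mathcal N}/2$, Jensen's inequality and the standard estimate for quadratic forms \cite{LM} give
\[
t\langle W\rangle_E\le L+\ln\langle e^{tW}\rangle
=L-\frac12\sum_j\ln(1-2t\lambda_j)\le L+t+\frac{t^2}{{\mathcal N}-2t}.
\]
Optimizing over $t$, we find
\begin{equation}
\Xi_E/\Xi\le1+2\sqrt{L/{\mathcal N}}+2L/{\mathcal N}.
\end{equation}
The increase is negligible even for exponentially rare domains, provided $L\ll{\mathcal N}$.

\section{Correlation with the curvature perturbation}\label{corr}

With more information on the state of $\varphi$, the sum rule also determines the cross spectrum. In this section we take $f=1$, $b=0$, de Sitter mode functions and the statistically homogeneous large-volume limit, with modes normalized in a periodic box. We assume $I(p)\le I_{\max}$ for $p\ge k$.

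Write $x=p/aH$. In terms of Bunch-Davies annihilation operators $c_{\bf p}$ at $\eta_0$, the momentum and the primordial curvature perturbation are
\begin{equation}
\Pi_{\bf p}=-a\sqrt{\frac p2}\,\big(e^{ix}c_{\bf p}+e^{-ix}c^\dagger_{-\bf p}\big),\qquad
\zeta_{\bf p}=A_p\big(c_{\bf p}+c^\dagger_{-\bf p}+\xi_{\bf p}\big),
\label{modes}
\end{equation}
where $A_p=N_\varphi H/\sqrt{2p^3}$. The term $\xi_{\bf p}$ collects all corrections to free evolution. We assume that $\langle c^\dagger_{\bf p}c_{\bf p}\rangle$ and $\langle|\xi_{\bf p}|^2\rangle$ are at most $\nu\le1$ for subhorizon modes, for every choice of $\eta_0$. A free field in its vacuum has $\nu=0$.

Define
\[
Z(p)=\frac{\langle[c_{-\bf p},S_{\bf p}]\rangle_\Omega}{A_p},\qquad
C(p)=\frac{\langle\{\zeta_{-\bf p},S_{\bf p}\}\rangle_\Omega}{2A_p^2}=\frac{\PS_{S\zeta}(p)}{\PS_0}.
\]
Since $\langle[c^\dagger_{\bf p},S_{\bf p}]\rangle_\Omega=-A_pZ^*$, Eq.~(\ref{modes}) gives $F={\rm Im}(e^{ix}Z)/x$. By (\ref{tau}) and (\ref{k}), the $n$th harmonic has $x=n(\pi/2-k\eta_f)$, so that $e^{ix}=ie_ne^{-ink\eta_f}$. The sum rule (\ref{sum}) becomes
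\begin{equation}
\odd w_n\,{\rm Re}\big[e^{-ink\eta_f}Z(nk)\big]=-3\left(1-\frac{2k\eta_f}{\pi}\right).
\label{sumZ}
\end{equation}

The difference $C-{\rm Re}\,Z$ consists of $2\,{\rm Re}\langle S_{\bf p}c_{-\bf p}\rangle_\Omega/A_p$ and the correlation of $S$ with $\xi$. By the Cauchy-Schwarz inequality these are at most $2\sqrt\nu\,I$ and $\sqrt\nu\,I$. Likewise $|Z|\le(\sqrt\nu+\sqrt{1+\nu})I$. We also have $|e^{-ink\eta_f}-1|\le\min(2,nk\eta_f)$. For $k\eta_f\le1/2$, the quantity
\[
\varepsilon(k)=\odd w_n\big[C(nk)+3\big]
\]
therefore satisfies
\begin{equation}
|\varepsilon(k)|\le3\sqrt\nu\,I_{\max}+O\big((1+I_{\max})\,k\eta_f|\ln k\eta_f|\big).
\label{eps}
\end{equation}
For larger $k$, the Cauchy-Schwarz inequality alone gives $\varepsilon=O(1+I_{\max})$.

There is one such relation for each choice of $\eta_0$, so the sum can be inverted. The M\"obius function obeys $\sum_{m|j}\mu(m)=\delta_{j1}$, and all our series converge absolutely. Hence
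\[
C(k)+3=\frac{\pi^2}{8}\sum_{m\ {\rm odd}}\frac{\mu(m)}{m^2}\,\varepsilon(mk).
\]
Using (\ref{eps}) and $3(\pi^2/8)^2<5$, we obtain
\begin{equation}
\left|\frac{\PS_{S\zeta}(k)}{\PS_0}+3\right|\le5\sqrt\nu\,I_{\max}
+O\big((1+I_{\max})\,k\eta_f\ln^2k\eta_f\big).
\label{cross}
\end{equation}

When the right-hand side is small, $S$ equals $-3\zeta$ plus a part uncorrelated with $\zeta$, at each wavenumber and after averaging over directions. For $\nu\ll1$ and $k\eta_f\ll1$, transport can cancel the correlated part only by making $I$ very large at some wavenumber. This is what happens in the examples of Sec.~\ref{examples}.

\section{Baryogenesis and dark-matter asymmetry}\label{obs}

The CMB measures $S_{\rm eff}=S_c+(\Omega_b/\Omega_c)S$, where $S_c$ is the dark-matter isocurvature perturbation and $\Omega_c/\Omega_b=5.36$ \cite{PlanckVI}. Limits are quoted for $\beta=\PS_{\rm eff}/(\PS_{\rm eff}+\PS_\zeta)$. We take $\PS_0=\PS_\zeta$ unless stated otherwise. The published limits assume statistically homogeneous power-law spectra. What follows is a comparison with those limits and not a new likelihood analysis.

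\subsection{Scale-invariant baryon spectrum}

First let $S_c=0$. For a scale-invariant uncorrelated mode, Planck gives $\beta<0.038$ at 95\% confidence, and the limits on fully correlated or anticorrelated modes are tighter \cite{PlanckX}. This means $I<1.07$, or $\PS_S\lesssim1.1\,\PS_\zeta$. Equation (\ref{nine}) requires $9\PS_\zeta$. Keeping $f$ general in (\ref{main}) gives
\begin{equation}
|f|\lesssim0.36 .
\label{fB}
\end{equation}
At least about $64\%$ of the baryon number must then be created by charge-violating processes after $\eta_0$, which is shortly before the CMB scales leave the horizon. This is a quantitative form of the first Sakharov condition that allows for arbitrary transport and initial charge. Conversely, if $f=1$, neutral vacuum fluctuations can supply at most a fraction $(1.07/3)^2\approx0.13$ of the curvature power.

\subsection{Blue spectra and small scales}

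One might try to hide the required power in the high harmonics. With free tilt and correlation, the Planck limits are $\beta<0.025$ at $0.002\,{\rm Mpc}^{-1}$ and $\beta<0.47$ at $0.1\,{\rm Mpc}^{-1}$ \cite{PlanckX}. These correspond to $I<0.86$ and $I<5.1$. Take $k=0.002\,{\rm Mpc}^{-1}$. A power law within both limits obeys $I(nk)\le0.86\sqrt n$ for $n\le49$.

On all smaller scales we allow any spectrum with $\PS_S\le1$, that is, $I\le2.2\times10^4$. This is much weaker than the nucleosynthesis limit of $0.016$ on the baryon isocurvature power \cite{IKKY}.

Choose $b=\tau/5$, and let $\psi$ be the convolution of four equal box functions. Then $\hat\psi(nk)=[\sin(n\pi/48)/(n\pi/48)]^4$. Apart from the factor $\sqrt\Xi$, the two ranges contribute to the left-hand side of (\ref{main}) at most
\begin{align}
n\le49:&\qquad 0.86\cdot\frac{8}{\pi^2}\odd n^{-3/2}<1.18,\\
n\ge51:&\qquad 2.2\times10^4\cdot\frac{8}{\pi^2}\left(\frac{48}{\pi}\right)^4\cdot\frac12\int_{50}^\infty\frac{dn}{n^6}<0.32 .
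\end{align}
Here $\tau=0.65$ Gpc. With $R=13$ Gpc and $d=0.5$ Gpc, Eq.~(\ref{Xi}) gives $\Xi<1.5$. The left-hand side of (\ref{main}) is thus below $1.50\sqrt{1.5}<1.9$. For a conserved charge the right-hand side is $2.5$. Even baryon contrasts of order one on all smaller scales do not satisfy the bound.

\subsection{Dark-matter particle-antiparticle asymmetry}

The kernel (\ref{K}) is linear in $S$. Inequality (\ref{main}) therefore applies directly to $S_{\rm eff}$, with $f$ replaced by
\begin{equation}
f_{\rm eff}=f_c+(\Omega_b/\Omega_c)f ,
\end{equation}
where $f_c$ is defined for dark matter as in (\ref{F0}). The scale-invariant limit gives $|f_{\rm eff}|\lesssim0.07$. For conserved baryon number there are two natural cases.
\begin{enumerate}[(a)]
\item Dark matter is produced in proportion to the entropy. Then $f_c=0$ and $f_{\rm eff}=0.19$.
\item The dark-matter abundance is also fixed by a conserved asymmetry, such as the $X$-$\bar X$ asymmetry of Ref.~\cite{Xue2020}. Then $f_c=1$ and $f_{\rm eff}=1.19$, and the required power exceeds the limit by a factor of about $300$.
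\end{enumerate}
Transport of dark matter cannot help, since it does not change $f_c$. A compensation of the kind discussed in Refs.~\cite{GL,MTYY} requires a separate production mechanism with $f_c$ close to $-0.19$.

\section{Summary and remarks}\label{summary}

We have examined whether horizon crossing can replace baryon number violation. The lowest-lying mode of Ref.~\cite{Xue2020} is not excited from a symmetric state, so its equation does not support the baryon-to-entropy ratio given there. Any version of the idea that conserves charge must rely on transport.

For arbitrary transport, causality and conservation give the sum rule (\ref{sum}), and the uncertainty relation turns it into the optimal bound (\ref{main}). The same sum rule fixes the correlation (\ref{cross}). These results extend the conclusion of Ref.~\cite{MTYY} from a charge at rest to every causal mechanism of charge separation. Unlike the estimates of Refs.~\cite{GCS,Xue2026}, they do not depend on how much charge the carriers can move.

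The results have definite limits. They concern mean-square amplitudes and do not give the distribution of $S$. They weaken if the subhorizon modes of $\varphi$ are strongly excited, so that $\Xi\gg1$, and we have not treated non-canonical fields. They say nothing if $\zeta$ comes from the charge density itself, as for the rotating field of Ref.~\cite{CHP}, because $\PS_0$ can then be negligible. The cosmology of Refs.~\cite{Xue2020,Xue2026} has no inflaton. The bound applies to it insofar as its curvature perturbation is described by a canonical neutral vacuum mode, while Sec.~\ref{zero} does not need this assumption. Finally, the charge-violating mechanism of Ref.~\cite{Xue2026} lies outside assumption (ii) and is not excluded here.

\end{document}
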